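\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\K{\mathbf{K}}
\def\cS{\mathcal{S}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\M{\mathsf{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the Jeronimo--Perrucci theorem on the minimum of a polynomial function on a basic closed semialgebraic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeronimo and Perrucci gave a probabilistic symbolic algorithm that samples every compact connected component of the set of minimizers of a polynomial on an arbitrary basic closed semialgebraic set. We give a simpler proof of their theorem, with a slightly smaller complexity bound. A fixed point argument shows that the deformation leading to the minimizers may start from any system. We can therefore start from one whose solutions are explicit integer points.
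\end{abstract}

\section{Introduction}

Minimizers of a polynomial under polynomial constraints can be computed exactly by quantifier elimination \cite[Chapter 14]{BPR}. Sharper complexity bounds come from solving critical point equations, usually under regularity assumptions, as in \cite{GS,SS}. Building on \cite{JPS,JPT}, Jeronimo and Perrucci \cite{JP} obtained such a bound with no regularity assumption. We give a simpler proof of their result, of which we know no other proof.

Let $\K\subset\R$ be an effective field, let $n\ge2$, and let $f_1,\dots,f_m,g\in\K[x_1,\dots,x_n]$ have degree at most $d$, where $d\ge 2$. Put
$$E=\{x\in\R^n \mid f_1(x)=\dots=f_l(x)=0,\ f_{l+1}(x)\ge0,\dots,f_m(x)\ge0\},$$
and let $E^{\min}$ be the set of global minimizers of $g$ on $E$. The complexity is expressed through
$$D_s=\binom ns d^s(d-1)^{n-s},\qquad D=\max_{0\le s\le\min\{n,m\}}D_s,\qquad
\Upsilon=\sum_{s_1+s_2\le n}\binom l{s_1}\binom{m-l}{s_2}2^{s_1}.$$

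\begin{theorem}\label{main}
Suppose that $E^{\min}$ is non-empty and has a compact connected component. Given $d$, $l$ and a straight-line program of length $L$ for $f_1,\dots,f_m,g$, the probabilistic Algorithm \emph{\texttt{Minimize}} of Section \ref{sec:alg} returns a finite family $\{((p_i,v_{i,1},\dots,v_{i,n}),\tau_i)\}_{i\in\cI}$. Each member consists of a geometric resolution in $\K[u]$ and the Thom encoding $\tau_i$ of a real root $\xi_i$ of $p_i$. The points $(v_{i,1}(\xi_i),\dots,v_{i,n}(\xi_i))$ lie in $E^{\min}$, and each compact connected component of $E^{\min}$ contains one of them. The complexity is
$$O\Big(\big(n^2(L+dn+n^2)D^2\log(nD)\log\log(nD)+(m+D)D^2\log^3(D)\big)\Upsilon\Big).$$
\end{theorem}

Theorem 1 of \cite{JP} has the same input and output, with $d$ even and with the bound
$$O\Big(\big(n^3(L+dn+n^{\Omega-1})D^2\log^2(D)\log\log^2(D)+(m+D)D^2\log^3(D)\big)\Upsilon\Big),$$
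where $\Omega\ge3$. Our bound implies this one, because $\log^2(nD)=O(n\log^2 D)$. As in \cite{JP}, \emph{probabilistic} means that the output is correct whenever the random choices avoid certain proper algebraic subsets.

We keep the plan of \cite{JP}: relax the constraints, compute limits of solutions of Lagrange systems, and compare the values of $g$ by Thom encodings. In \cite{JP} the systems along the whole deformation come from optimization problems. The initial system must then be a Lagrange system of positive constraints with $D_s$ simple solutions. It is built from Tchebychev polynomials and a Cauchy matrix, and verified by a divisibility argument with primes. Its solutions are irrational in general, so their geometric resolutions must be computed, merged, and lifted by the global Newton method of \cite{GLS}.

Our main observation, Proposition \ref{stable}, is that the initial system need not come from an optimization problem. We take products of linear forms and apply the ordinary Newton iteration to their integer zeros, so all of the steps just listed disappear. We also need neither the irreducible components of the deformation variety nor the lemma that at most $n$ deformed constraints vanish together. In exchange, we use Brouwer's theorem once and make a few more random choices. No result of \cite{JP,JPS,JPT} is used.

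The other ingredients are known. Products of linear forms are standard initial systems \cite{MS}; they serve in \cite{JPS} under regularity assumptions, and ours is essentially that of \cite[Section 3.2]{SS}. Reading limits off an extreme coefficient of a perturbed resultant is Canny's method \cite{Canny}. Recovering coordinates by differentiation goes back to Kronecker (see \cite{GLS}). Proposition \ref{stable} is related to the generic stability of semialgebraic minimizers \cite{DIL} and to Robinson's fixed point treatment of perturbed optimality conditions \cite{Rob}. A numerical homotopy for real points, based on perturbed Lagrange systems, is given in \cite{Hau}.

Section \ref{sec:prel} states the general results we use. Section \ref{sec:def} contains the fixed point argument, Section \ref{sec:res} describes the limit points, and Section \ref{sec:alg} gives the algorithm.

\section{Notation and preliminaries}\label{sec:prel}

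We write $y\cdot x=\sum_jy_jx_j$. In complexity bounds, every logarithm is taken to be at least $1$.

We use three basic facts on semialgebraic sets \cite[Chapters 2 and 5]{BPR}. A set defined by a first-order formula over $\R$ is semialgebraic. A semialgebraic set has finitely many connected components, all semialgebraic. The domain of a semialgebraic map has a finite semialgebraic partition such that the restriction of the map to each piece is continuous.

\subsection{Algorithms and complexity}

Complexity counts arithmetic operations and comparisons in $\K$. Straight-line programs (slp) are division-free. If a polynomial has an slp of length $L$, its gradient has one of length $O(L)$ \cite{BS}.

Put $\M(k)=k\log k\log\log k$. The following bounds are in \cite[Chapters 5, 8, 9 and 11]{vzG}. For univariate polynomials of degree at most $k$, products, divisions and inverses modulo $t^k$ cost $O(\M(k))$, while gcds, modular inverses and resultants cost $O(\M(k)\log k)$. A product of bivariate polynomials of partial degrees at most $k$ and $k'$ costs $O(\M(kk'))$. A quotient of two polynomials of degree at most $k$ with no pole at $0$ is recovered from its expansion modulo $t^{2k+1}$ at cost $O(\M(k)\log k)$, by Pad\'e approximation.

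\subsection{Geometric resolutions and resultants}\label{sec:resultant}

A \emph{geometric resolution} associated with $\alpha\in\K^n$ is a tuple $(p,v)=(p,v_1,\dots,v_n)$ in $\K[u]$ such that $p$ is monic and squarefree, $\deg v_j<\deg p$, and $\alpha\cdot v(\xi)=\xi$ at every complex root $\xi$ of $p$. It represents the finite set of the points $v(\xi)$. The real points correspond to the real roots.

We use the classical bihomogeneous resultant (see \cite{Rem} or \cite[Section 1.3]{DKS}). Consider $n+s+1$ forms on $\P^n\times\P^s$ of non-zero bidegrees $(d_i,e_i)$. Let $\beta_i$ be the coefficient of $\theta^n\eta^s$ in $\prod_{j\ne i}(d_j\theta+e_j\eta)$, and assume that some $\beta_i$ is positive. Then there is a polynomial $\Res$ over $\mathbb Q$ in the coefficients of the forms, homogeneous of degree $\beta_i$ in those of the $i$th form, with the following property. Over any algebraically closed field of characteristic $0$, it vanishes exactly when the forms have a common zero.

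\subsection{Thom encoding of real algebraic numbers}\label{sec:thom}

The \emph{Thom encoding} of a real root $\xi$ of a non-zero $p\in\K[u]$ is the list of signs of $p'(\xi),\dots,p^{(\deg p)}(\xi)$. It determines the root, and the order of two roots can be read from their encodings in $O(\deg p)$ steps. This holds whether or not $p$ is squarefree \cite[Section 2.1]{BPR}.

If $p$ and $k$ further polynomials have degree at most $D$, the sign vectors of the latter at the real roots of $p$ can be listed at cost $O(kD^2\log^3D)$ \cite[Corollary 1]{Per}. The same subroutine is used in \cite{JP}.

\section{The deformation}\label{sec:def}

\subsection{Defining the deformation}

Set $f_0=g$ and $f_{m+i}=-f_i$ for $1\le i\le l$, so that $E=\{f_1\ge0,\dots,f_{m+l}\ge0\}$. Let $\cS$ consist of the subsets of $\{1,\dots,m+l\}$ that have at most $n$ elements and contain no pair $\{i,m+i\}$. Then $|\cS|=\Upsilon$.

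Let $c=(c_0,\dots,c_{m+l})$ be a list of real polynomials in $x$ of degree at most $1$. We view it as a point of $\R^N$, with $N=(m+l+1)(n+1)$, and define
$$F_i^{\varepsilon,c}=f_i+\varepsilon+\varepsilon^2c_i\qquad(0\le i\le m+l).$$
Given $S\in\cS$ and maps $\phi_i:\R^n\to\R$ and $\psi_i:\R^n\to\R^n$, consider the system
\begin{equation}\label{system}
F_i^{\varepsilon,c}(x)+\varepsilon^3\phi_i(x)=0\quad(i\in S),\qquad
\sum_{i\in S\cup\{0\}}\lambda_i\big(\nabla F_i^{\varepsilon,c}(x)+\varepsilon^3\psi_i(x)\big)=0.
\end{equation}
The term $\varepsilon$ relaxes the constraints, the term in $\varepsilon^2$ makes the problem generic, and the terms in $\varepsilon^3$ will be the initial system. We do not require $\psi_i=\nabla\phi_i$.

\subsection{Geometric properties}

At any one point, $\phi_i$ and $\psi_i$ are the value and the gradient of an affine function, which can be absorbed into $c_i$. Brouwer's theorem lets us take this point to be the minimizer of the resulting problem.

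\begin{proposition}\label{stable}
Let $C$ be a compact connected component of $E^{\min}$. There is a non-zero polynomial $Q_C$ on $\R^N$ such that, whenever $Q_C(c)\ne0$, some $S\in\cS$ has the following property. For any continuous maps $\phi_i,\psi_i$, system \eqref{system} has a real solution $(x_\varepsilon,\lambda_\varepsilon)$ with $\lambda_\varepsilon\ne0$ for all small $\varepsilon>0$, and $\dist(x_\varepsilon,C)\to0$ as $\varepsilon\to0$.
\end{proposition}

\begin{proof}
\emph{A continuous minimizer.} The set $E^{\min}\setminus C$ is closed, so $C$ has a compact semialgebraic neighborhood $U$ with $U\cap E^{\min}=C$. For $(\varepsilon,b)\in\R\times\R^N$, let $\zeta(\varepsilon,b)$ be the lexicographically smallest minimizer of $F_0^{\varepsilon,b}$ on the compact set
$$U^{\varepsilon,b}=\{x\in U\mid F_i^{\varepsilon,b}(x)\ge0\text{ for all }i\ge1\},$$
or $0$ if this set is empty. Let $I(\varepsilon,b)$ be the set of $i\ge1$ such that $F_i^{\varepsilon,b}$ vanishes at $\zeta(\varepsilon,b)$.

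The map $\zeta$ is semialgebraic. Hence $\R\times\R^N$ splits into finitely many semialgebraic pieces, on each of which $\zeta$ is continuous and $I$ is constant. The pieces are described by the signs of finitely many non-zero polynomials. Write their product as $\varepsilon^kQ(\varepsilon,b)$ with $\varepsilon\nmid Q$, and put $Q_C=Q(0,\cdot)$.

Suppose $Q_C(c)\ne0$. For small $\delta>0$, the product has no zero on the connected set
$$W=\{(\varepsilon,b)\mid 0<\varepsilon<\delta,\ \|b-c\|<\delta\}.$$
So $W$ lies in a single piece, and on $W$ the map $\zeta$ is continuous and $I$ is constant.

\smallskip
\emph{Choice of $S$.} Decrease $\delta$ so that $\varepsilon+\varepsilon^2b_i>0$ on $U$ for all $i$ and all $(\varepsilon,b)\in W$. Then $C\subset U^{\varepsilon,b}$. Also $F_i^{\varepsilon,b}+F_{m+i}^{\varepsilon,b}>0$ on $U$ for $1\le i\le l$, so $I$ contains no pair $\{i,m+i\}$.

As $\varepsilon\to0$ within $W$, each $F_i^{\varepsilon,b}$ tends to $f_i$ uniformly on $U$. Every accumulation point of $\zeta(\varepsilon,b)$ therefore lies in $U\cap E$, and $g$ is no larger there than on $C$. Such a point belongs to $U\cap E^{\min}=C$. Since $U$ is compact,
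\begin{equation}\label{conv}
\sup_{\|b-c\|<\delta}\dist(\zeta(\varepsilon,b),C)\to0\qquad\text{as }\varepsilon\to0.
\end{equation}
Decrease $\delta$ again, so that $\zeta(W)$ lies in the interior of $U$.

Let $S=I$ if $|I|\le n$, and let $S$ be any $n$ elements of $I$ otherwise. Then $S\in\cS$. For $(\varepsilon,b)\in W$, the gradients $\nabla F_i^{\varepsilon,b}$ with $i\in S\cup\{0\}$ are linearly dependent at $\zeta(\varepsilon,b)$. In the first case this is Lagrange's theorem, since $\zeta(\varepsilon,b)$ is a local minimizer of $F_0^{\varepsilon,b}$ on $\{F_i^{\varepsilon,b}=0,\ i\in I\}$. In the second case they are $n+1$ vectors in $\R^n$.

\smallskip
\emph{The fixed point.} Let $\phi_i,\psi_i$ be given, and take those not occurring in \eqref{system} to be $0$. Fix a closed ball $\mathcal B\supset U$. For $w\in\mathcal B$, define $b^w\in\R^N$ by
$$b^w_i(x)=c_i(x)+\varepsilon\big(\phi_i(w)+\psi_i(w)\cdot(x-w)\big).$$
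Then
\begin{equation}\label{jet}
F_i^{\varepsilon,b^w}(w)=F_i^{\varepsilon,c}(w)+\varepsilon^3\phi_i(w),\qquad
\nabla F_i^{\varepsilon,b^w}(w)=\nabla F_i^{\varepsilon,c}(w)+\varepsilon^3\psi_i(w).
\end{equation}
For small $\varepsilon>0$ we have $(\varepsilon,b^w)\in W$ for every $w\in\mathcal B$. So $w\mapsto\zeta(\varepsilon,b^w)$ is a continuous map from $\mathcal B$ to itself, and by Brouwer's theorem it has a fixed point $x_\varepsilon$. By \eqref{jet} and the choice of $S$, this point solves \eqref{system} with some real $\lambda_\varepsilon\ne0$. By \eqref{conv}, $\dist(x_\varepsilon,C)\to0$.
\end{proof}

The generic term cannot be omitted. For $m=0$, $g=(x_1^2+x_2^2-1)^2$, $\psi_0=(-x_2,x_1)$ and $c=0$, a real solution of \eqref{system} with $\lambda_0\neq0$ has $x=0$, far from the circle of minimizers.

\section{A geometric resolution}\label{sec:res}

Fix $c\in\K^N$ and $S\in\cS$, and renumber so that $S=\{1,\dots,s\}$. For integers $a$ and $j$, put
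$$\kappa_a(x)=a^n+x_1a^{n-1}+\dots+x_n,\qquad \Lambda_j(\lambda)=\lambda_0j^s+\lambda_1j^{s-1}+\dots+\lambda_s.$$
Take pairwise disjoint sets of positive integers $A_1,\dots,A_s,B_1,\dots,B_n$ with $|A_i|=d$ and $|B_j|=d-1$. We choose
$$\phi_i=\prod_{a\in A_i}\kappa_a,\qquad \psi_i=\Big(j^{s-i}\prod_{a\in B_j}\kappa_a\Big)_{1\le j\le n}.$$
After setting $t=1/\varepsilon$ and multiplying by $t^3$, system \eqref{system} becomes $H_1=\dots=H_{s+n}=0$, where
\begin{align*}
H_i&=\prod_{a\in A_i}\kappa_a+tc_i+t^2+t^3f_i&&(1\le i\le s),\\
H_{s+j}&=\Lambda_j\prod_{a\in B_j}\kappa_a+\frac{\partial}{\partial x_j}\sum_{i=0}^s\lambda_i(tc_i+t^3f_i)&&(1\le j\le n).
\end{align*}
Homogenizing with a variable $x_0$, we regard these polynomials as forms on $\P^n\times\P^s$ of bidegrees $(d,0)$ and $(d-1,1)$. We solve them at $t=0$ and then let $t\to\infty$.

\begin{lemma}\label{start}
At $t=0$, the forms $H_i$ have exactly $D_s$ common zeros, all in the chart $x_0=\lambda_0=1$. In this chart the zeros have integer coordinates and pairwise distinct $x$-parts, and the Jacobian matrix is invertible at each of them.
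\end{lemma}

\begin{proof}
View $(x_0,\dots,x_n)$ and $(\lambda_0,\dots,\lambda_s)$ as the coefficients of two non-zero univariate polynomials, of degrees at most $n$ and $s$. The condition $\kappa_a=0$ says that $a$ is a root of the first, and $\Lambda_j=0$ says that $j$ is a root of the second. Each of the $n+s$ equations asks for one such root, and no root serves two equations. So at a common zero the degrees are exactly $n$ and $s$, and exactly one factor of each equation vanishes.

A common zero thus amounts to the following choice. The roots of the second polynomial form a set $J\subset\{1,\dots,n\}$ of size $s$. Those of the first are one element of each $A_i$ and one element of each $B_j$ with $j\notin J$. There are $D_s$ choices. Each gives two monic integer polynomials, and the first of them determines the choice.

Each row of the Jacobian matrix is a non-zero multiple of the gradient of the vanishing factor. Suitably ordered, these gradients form a block diagonal matrix whose blocks are Vandermonde matrices with distinct nodes.
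\end{proof}

By Hensel's lemma, each of these zeros extends to a zero of $H_1,\dots,H_{s+n}$ in $\K[[t]]^{n+s}$. Let $X_1,\dots,X_{D_s}\in\K[[t]]^n$ be their $x$-parts. With new variables $u$ and $y=(y_1,\dots,y_n)$, define
$$R(t,u,y)=\Res(H_1,\dots,H_{s+n},\,ux_0-y\cdot x)\in\K[t,u,y].$$

\begin{lemma}\label{factor}
We have $\deg_tR\le3nD_s$, and $R=r(t)\prod_{k=1}^{D_s}(u-y\cdot X_k)$ with $r\in\K[t]$ and $r(0)\ne0$.
\end{lemma}

\begin{proof}
The numbers $\beta_i$ of Section \ref{sec:resultant} equal $D_s/d$ for the first $s$ forms, $\frac{n-s}{n(d-1)}D_s$ for the next $n$, and $D_s$ for the last. So $R$ is homogeneous of degree $D_s$ in $(u,y)$, and
$$\deg_tR\le3\Big(\frac sd+\frac{n-s}{d-1}\Big)D_s\le3nD_s.$$
Let $r(t)=R(t,1,0)$ be the coefficient of $u^{D_s}$. No zero in Lemma \ref{start} has $x_0=0$, so $r(0)\ne0$. Over the field $\K((t))$, the form $R$ vanishes on the $D_s$ distinct hyperplanes $u=y\cdot X_k$, which gives the factorization.
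\end{proof}

Let $R^*(u,y)$ be the leading coefficient of $R$ with respect to $t$. It is a non-zero form of degree $D_s$. We associate with $S$ the finite set
$$Z_S=\{z\in\C^n\mid u-y\cdot z\text{ divides }R^*\}.$$

\begin{corollary}\label{sample}
If $C$ is a compact connected component of $E^{\min}$ and $Q_C(c)\ne0$, then $C$ meets $Z_S$ for some $S\in\cS$.
\end{corollary}

\begin{proof}
Take $S$ from Proposition \ref{stable}, and then the points $x_\varepsilon$ for the maps $\phi_i,\psi_i$ chosen above. Along some sequence $\varepsilon\to0$, they converge to a point $z\in C$. For every $y$ we have $R(1/\varepsilon,y\cdot x_\varepsilon,y)=0$. Multiplying by $\varepsilon^{\deg_tR}$ and passing to the limit gives $R^*(y\cdot z,y)=0$. Hence $z\in Z_S$.
\end{proof}

For $\alpha\in\K^n$, put $q=R^*(u,\alpha)$ and $q_j=-\frac{\partial R^*}{\partial y_j}(u,\alpha)$, and define
\begin{equation}\label{formulas}
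\Gamma=\gcd(q,q'),\qquad p=q/\Gamma\ \text{ made monic},\qquad v_j=(q_j/\Gamma)\,(q'/\Gamma)^{-1}\bmod p.
\end{equation}

\begin{lemma}\label{kron}
There is a non-zero polynomial $\Delta_S(y)$ of degree at most $2D_s^2$ such that, if $\Delta_S(\alpha)\ne0$, then $q\ne0$ and \eqref{formulas} defines a geometric resolution of a set containing $Z_S$.
\end{lemma}

\begin{proof}
Write $R^*=\rho_0(y)\prod_{k\ge1}\rho_k^{\mu_k}$ over $\C$, where the $\rho_k$ with $k\ge1$ are non-proportional irreducible forms involving $u$. If there are none, take $\Delta_S=\rho_0$; then $p=1$ and $Z_S=\emptyset$. Otherwise let $\rho=\prod_{k\ge1}\rho_k$ and $\Delta_S=\rho_0\Res_u(\rho,\partial\rho/\partial u)$. This polynomial is non-zero because $\rho$ is squarefree, and Sylvester's determinant gives the degree bound.

If $\Delta_S(\alpha)\ne0$, then $q\neq0$ and $\rho(u,\alpha)$ is squarefree. Up to constants, $p=\rho(u,\alpha)$ and $\Gamma=\prod_{k\ge1}\rho_k(u,\alpha)^{\mu_k-1}$. By the product rule, $\Gamma$ divides every $q_j$.

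Let $\xi$ be a root of $p$. Exactly one $\rho_k$ vanishes at $(\xi,\alpha)$, and $\partial\rho_k/\partial u$ does not vanish there. In $q'/\Gamma$ and $q_j/\Gamma$, only the term in which $\rho_k$ is differentiated survives at $\xi$. So $(q'/\Gamma)(\xi)\ne0$ and
$$v_j(\xi)=-\frac{\partial\rho_k/\partial y_j}{\partial\rho_k/\partial u}(\xi,\alpha).$$
Euler's identity for $\rho_k$ gives $\alpha\cdot v(\xi)=\xi$. For $z\in Z_S$, taking $\rho_k=u-y\cdot z$ and $\xi=\alpha\cdot z$ gives $v(\xi)=z$.
\end{proof}

\section{The algorithm}\label{sec:alg}

The first subroutine computes the geometric resolution of Lemma \ref{kron} without computing $R$. The degree of a rational function means the degree of its numerator minus that of its denominator.

\bigskip\noindent\textbf{Algorithm} \texttt{Candidates}

\medskip\noindent INPUT: The data of Theorem \ref{main}, a set $S\in\cS$, and vectors $c\in\K^N$ and $\alpha\in\K^n$.

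\smallskip\noindent OUTPUT: A geometric resolution of a set of at most $D$ points containing $Z_S$.

\begin{enumerate}
\item List the zeros of Lemma \ref{start}. Apply Newton's iteration to each of them to get $X_1,\dots,X_{D_s}$ modulo $t^{6nD_s+1}$.
\item To the same precision, compute the polynomials in $u$
$$P=\prod_k(u-\alpha\cdot X_k),\qquad P_j=P\sum_k\frac{X_{k,j}}{u-\alpha\cdot X_k}\quad(1\le j\le n).$$
\item Recover their coefficients as rational functions of $t$. Let $e$ be the largest degree of a coefficient of $P$.
\item Apply \eqref{formulas} with $\lim_{t\to\infty}t^{-e}P$ and $\lim_{t\to\infty}t^{-e}P_j$ in place of $q$ and $q_j$. Report failure if an operation is undefined.
\end{enumerate}

\begin{proposition}\label{cand}
Algorithm \emph{\texttt{Candidates}} is correct if $\Delta_S(\alpha)\ne0$. Its complexity is $O(nL'D\,\M(nD))$, where $L'=L+dn+n^2$.
\end{proposition}

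\begin{proof}
By Lemma \ref{factor},
$$P=R(t,u,\alpha)/r(t),\qquad P_j=-\frac{\partial R}{\partial y_j}(t,u,\alpha)/r(t).$$
The numerators and the denominator have degree at most $3nD_s$ in $t$, so the precision suffices for Step 3. Since $q\ne0$, we have $e=\deg_tR-\deg r$. The limits in Step 4 are therefore $q$ and $q_j$ divided by the leading coefficient of $r$. This common factor does not affect \eqref{formulas}, and Lemma \ref{kron} applies. We now count operations.

\smallskip\noindent\textsc{Step 1.} Each initial zero is obtained in $O(n^2)$ operations by expanding two products of linear factors. The product in each $H_i$ has an slp of length $O(dn)$, and $\sum_i\lambda_i(tc_i+t^3f_i)$ has one of length $O(L+n^2)$. So each $H_i$, and then its gradient, has an slp of length $O(L')$.

A Newton step evaluates the system and its Jacobian matrix, and solves one linear system. The matrix is invertible at $t=0$, so Gaussian elimination with unit pivots applies. The step takes $O(nL'+n^3)=O(nL')$ operations on truncated series and doubles the precision. Each zero thus costs $O(nL'\M(nD))$.

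\smallskip\noindent\textsc{Step 2.} Add the fractions along a balanced binary tree, without cancelling. There are $O(\log D)$ levels, each of cost $O(n\M(nD^2))=O(nD\,\M(nD))$.

\smallskip\noindent\textsc{Steps 3 and 4.} The $O(nD)$ Pad\'e approximations cost $O(nD\,\M(nD)\log(nD))$ in total, which also covers \eqref{formulas}.

\smallskip
Finally, $D\le(2d)^n$ gives $\log(nD)=O(dn)=O(L')$, so every step is within the bound.
\end{proof}

The second subroutine keeps the best feasible candidates. It compares values of $g$ by the method of \cite[Section 5]{JP}, but does not need to merge geometric resolutions.

\bigskip\noindent\textbf{Algorithm} \texttt{Select}

\medskip\noindent INPUT: The data of Theorem \ref{main} and a list of geometric resolutions $(p,v)$ with $1\le\deg p\le D$.

\smallskip\noindent OUTPUT: The list $\cL$ of all pairs (input resolution, Thom encoding) whose point lies in $E$ and minimizes $g$ among the input points in $E$.

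\medskip\noindent Start with $\cL$ empty, and do the following for each input resolution $\cR$.
\begin{enumerate}
\item Let $\cR'$ be the resolution in the first entry of $\cL$, or $\cR$ if $\cL$ is empty. For both $(p,v)=\cR$ and $(p,v)=\cR'$, compute $g(v),f_1(v),\dots,f_m(v)$ modulo $p$, and $\Res_u(p,T-g(v))$. Let $h(T)$ be the product of the two resultants.
\item For both resolutions, list the sign vectors at the real roots of $p$ of
$$p',\dots,p^{(\deg p)};\qquad f_1(v),\dots,f_m(v);\qquad h'(g(v)),\dots,h^{(\deg h)}(g(v)).$$
\item If $\cR$ has points in $E$, find those among them with the least value of $g$. They replace $\cL$ if $\cL$ is empty or this value is smaller than the value at its first entry. They are appended to $\cL$ if the two values are equal.
\end{enumerate}

\begin{proposition}\label{select}
Algorithm \emph{\texttt{Select}} is correct and costs $O(L\,\M(D)+(m+D)D^2\log^3D)$ per input resolution.
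\end{proposition}

\begin{proof}
At a real root $\xi$ of $p$, the first group of signs is the Thom encoding of $\xi$. The second decides whether $v(\xi)\in E$. The third is the Thom encoding of $g(v(\xi))$ as a root of $h$. The same $h$ serves both resolutions, so these encodings decide every comparison in Step 3. By induction, $\cL$ is always the correct output for the resolutions treated so far.

Running the slp in $\K[u]/(p)$ costs $O(L\,\M(D))$. The resultants cost $O(D^3)$ by evaluation and interpolation. Since $\deg h\le2D$, the powers of $g(v)$ modulo $p$ and their linear combinations $h^{(k)}(g(v))$ also cost $O(D^3)$. Step 2 then involves at most $m+3D$ polynomials of degree less than $D$, and costs $O((m+D)D^2\log^3D)$ by Section \ref{sec:thom}. Step 3 costs $O((m+D)D)$.
\end{proof}

\noindent\textbf{Algorithm} \texttt{Minimize}

\medskip\noindent INPUT and OUTPUT: As in Theorem \ref{main}.

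\begin{enumerate}
\item Choose $c\in\K^N$ and $\alpha\in\K^n$ at random.
\item Run \texttt{Candidates} for every $S\in\cS$, and discard the resolutions with $p=1$.
\item Return the result of \texttt{Select} on the remaining resolutions.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $c$ is a zero of none of the finitely many $Q_C$, and that $\alpha$ is a zero of none of the $\Delta_S$. The first condition excludes a hypersurface that depends only on the input. For each $c$, the second excludes a hypersurface of degree at most $2\Upsilon D^2$. So both hold with probability tending to $1$ when the coordinates are drawn independently and uniformly from a growing finite set of integers.

By Corollary \ref{sample} and Proposition \ref{cand}, the points computed in Step 2 include a point of every compact connected component of $E^{\min}$. There is at least one such component, so the least value of $g$ on the computed points in $E$ is its minimum on $E$. By Proposition \ref{select}, the output represents exactly the computed points that lie in $E^{\min}$.

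Adding the bounds of Propositions \ref{cand} and \ref{select} and multiplying by $|\cS|=\Upsilon$ gives the stated complexity.
\end{proof}

\end{document}
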